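# A short proof of the nowhere precipitousness of $NS_{\kappa\lambda}$ for strong limit singular $\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be a singular strong limit cardinal. We give a short proof of the theorem of Matsubara and Shelah that $NS_{\kappa\lambda}$ is nowhere precipitous. The proof treats all cofinalities of $\lambda$ at once and uses no pcf theory, auxiliary ideals or games. It also yields their theorem that each stationary subset of $\mathcal P_\kappa\lambda$ splits into $\lambda^{<\kappa}$ stationary pieces.

## §1. Introduction

In what follows, $\kappa$ is a regular uncountable cardinal, $\lambda>\kappa$ is a cardinal, and $\mathcal P_\kappa\lambda=\{x\subseteq\lambda\mid |x|<\kappa\}$. The non-stationary subsets of $\mathcal P_\kappa\lambda$ form the ideal $NS_{\kappa\lambda}$. For stationary $X$, the ideal $NS_{\kappa\lambda}|X$ consists of the sets whose intersection with $X$ is non-stationary. Background can be found in Jech [3, Chapters 8 and 22].

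For an ideal $I$, let $\mathbb P_I$ be the $I$-positive sets ordered by inclusion. The ideal is *precipitous* if $\mathbb P_I$ forces the generic ultrapower of $V$ to be well-founded. One calls $NS_{\kappa\lambda}$ *nowhere precipitous* if none of the ideals $NS_{\kappa\lambda}|X$ is precipitous. Matsubara and Shioya [7] established this for strong limit $\lambda$ of cofinality less than $\kappa$. Matsubara and Shelah [6] extended it to all singular strong limit $\lambda$. For these $\lambda$ they also verified the following statement from [9], which can fail in general by Gitik [2].

**Menas' Conjecture.** *Each stationary $X\subseteq\mathcal P_\kappa\lambda$ is the union of $\lambda^{<\kappa}$ pairwise disjoint stationary sets.*

The case $\operatorname{cf}\lambda\ge\kappa$ has been treated in three papers.

- Matsubara and Shelah [6] use the pcf theorem that $\operatorname{pp}(\delta)=2^\delta$ for club many $\delta<\lambda$. They then win the game of Galvin, Jech and Magidor [1] by combining strategies for $\operatorname{cf}\lambda$ auxiliary games.
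- Matet and Shelah [4] report a gap in a step of [6] concerning restrictions of closure functions, and give a proof without pcf theory. They show that $NS_{\kappa\lambda}$ is a restriction of the least $\operatorname{cf}\lambda$-normal ideal. They then estimate the positive sets of that ideal by covering numbers, and again combine auxiliary games.
- Matsubara and Usuba [8] divide the theorem into two statements: precipitousness gives a "skinny" stationary set, and no such set exists. (This description relies on their abstract.)

In §2 we replace the family of games by a single well-ordered list of subsets of $\mathcal P_\kappa\lambda$, given in Lemma 4. Both theorems follow by picking at most one point from each set on the list. The list comes from one diagonal argument, and no case distinction on $\operatorname{cf}\lambda$ is needed. Several steps adapt ideas from the papers above, and these are credited where they occur. The only result we quote is the standard description of the club filter.

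**Fact** (Menas [9]; see [3, Chapter 8]). *For each $h:[\lambda]^{<\omega}\to\mathcal P_\kappa\lambda$, the set*
$$C(h)=\{x\in\mathcal P_\kappa\lambda\mid h(e)\subseteq x\text{ for all finite }e\subseteq x\}$$
*is club, and every club contains a set of this form.*

## §2. On stationary sets when $\lambda$ is a singular strong limit

Here are the two results to be proved.

**Theorem 1.** *For every singular strong limit cardinal $\lambda>\kappa$, the ideal $NS_{\kappa\lambda}$ is nowhere precipitous.*

**Theorem 2.** *For every singular strong limit cardinal $\lambda>\kappa$, each stationary subset of $\mathcal P_\kappa\lambda$ is the union of $\lambda^{<\kappa}$ pairwise disjoint stationary sets.*

Fix such a $\lambda$. Choose a continuous increasing sequence of cardinals $\langle\lambda_i\mid i\le\operatorname{cf}\lambda\rangle$ with last term $\lambda$, such that $\lambda_0\ge2^\kappa$ and $\lambda_{i+1}\ge2^{\lambda_i}$ for $i<\operatorname{cf}\lambda$. Let $D$ be the set of its terms, **including $\lambda$ itself**. Then $D$ is closed, $D\cap\lambda$ is unbounded in $\lambda$, and $|D|<\lambda$. The ordinal intervals $[\delta,2^\delta)$ for $\delta\in D$ are pairwise disjoint.

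The first lemma is a form of [6, Lemma 4], which is where that paper uses pcf theory. Our proof is a variant of the diagonalization in [4, Lemma 3.2]. It diagonalizes over arbitrary subsets of $\delta$, in the manner of König's theorem, so covering numbers do not enter.

**Lemma 3.** *If $X\subseteq\mathcal P_\kappa\lambda$ is stationary, then $|X\cap\mathcal P(\delta)|=2^\delta$ for some $\delta\in D$.*

*Proof of Lemma 3.* Since $|D|<\lambda$ and $\lambda$ is a strong limit, we can enumerate $\bigcup_{\gamma<\lambda}\mathcal P(D\times\gamma)$ as $\langle b_\beta\mid\beta<\lambda\rangle$. For $\delta\in D$ and $y\subseteq\lambda$, put
$$B_\delta(y)=\{\alpha\mid(\delta,\alpha)\in b_\beta\text{ for some }\beta\in y\}.$$

Suppose that $|X\cap\mathcal P(\delta)|<2^\delta$ for all $\delta\in D$. Each member of $X$ has at most $2^\kappa\le\delta$ subsets, so the members of $X\cap\mathcal P(\delta)$ have fewer than $2^\delta$ subsets altogether. Hence for each $\delta\in D$ there is $A_\delta\subseteq\delta$ such that
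$$A_\delta\ne B_\delta(y)\quad\text{whenever }y\subseteq x\in X\cap\mathcal P(\delta).\tag{1}$$
Choose $c:\lambda\to\lambda$ so that, for all $\gamma<\lambda$,
$$b_{c(\gamma)}=\{(\delta,\alpha)\mid\delta\in D,\ \alpha\in A_\delta\cap\gamma\}.$$

As $X$ is stationary, some nonempty $x\in X$ is closed under $c$ and under $\gamma\mapsto\min(D\setminus(\gamma+1))$. Let $\delta=\sup x$. Closure under the second function gives $\delta\in D$ and $x\subseteq\delta$. The set $y=\{c(\gamma)\mid\gamma\in x\}$ is contained in $x$, and
$$B_\delta(y)=\bigcup_{\gamma\in x}(A_\delta\cap\gamma)=A_\delta.$$
This contradicts (1). ∎

Next comes the list. For $\operatorname{cf}\lambda<\kappa$, the argument of [7], as presented in [6, Lemma 3], enumerates a base of the club filter. We enumerate the traces of the basic clubs on the sets $\mathcal P(\delta)$ instead. A trace may well be non-stationary, but only the property below is needed. The labels $a_\xi$ are used for Theorem 2 alone.

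**Lemma 4.** *There are a set $E$ of infinite ordinals and a sequence $\langle(C_\xi,a_\xi)\mid\xi\in E\rangle$ with the following property. For every stationary $X\subseteq\mathcal P_\kappa\lambda$, every club $C$ and every $a\in\mathcal P_\kappa\lambda$, there is $\xi\in E$ such that*
$$C_\xi\subseteq C,\qquad |X\cap C_\xi|>|\xi|,\qquad a_\xi=a.$$

*Proof of Lemma 4.* Let $\delta\in D$. The trace $C(h)\cap\mathcal P(\delta)$ is determined by the partial function $p=h\cap([\delta]^{<\omega}\times\mathcal P(\delta))$. Indeed, $x\in\mathcal P_\kappa\delta$ lies in $C(h)$ exactly when $p(e)$ is defined and contained in $x$ for all finite $e\subseteq x$. So there are at most $(2^\delta)^\delta=2^\delta$ such traces. We may therefore list all pairs
$$(C(h)\cap\mathcal P(\delta),\,a),\qquad h:[\lambda]^{<\omega}\to\mathcal P_\kappa\lambda,\quad a\in\mathcal P_\kappa\delta,$$
as $\langle(C_\xi,a_\xi)\mid\delta\le\xi<2^\delta\rangle$, with repetitions allowed. Do this for each $\delta\in D$, and let $E$ be the union of the disjoint intervals $[\delta,2^\delta)$.

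Given $X$, $C$ and $a$, take $h$ with $C(h)\subseteq C$. The set $\{x\in X\cap C(h)\mid a\subseteq x\}$ is stationary. By Lemma 3 there is $\delta\in D$ such that $2^\delta$ of its members are subsets of $\delta$. In particular $a\subseteq\delta$, so the pair $(C(h)\cap\mathcal P(\delta),a)$ has an index $\xi\in[\delta,2^\delta)$. Then $C_\xi\subseteq C$, $a_\xi=a$ and $|X\cap C_\xi|=2^\delta>|\xi|$. ∎

Fix such a list. Theorem 2 now follows by the usual recursive choice of distinct points; compare Matsubara [5].

*Proof of Theorem 2.* Let $X$ be stationary. By recursion on $\xi\in E$, choose $x_\xi\in X\cap C_\xi$ different from all points chosen earlier, skipping $\xi$ if this is impossible. For $a\in\mathcal P_\kappa\lambda$, let $X_a$ be the set of chosen points $x_\xi$ with $a_\xi=a$. These $\lambda^{<\kappa}$ sets are pairwise disjoint.

Given $a$ and a club $C$, take $\xi$ as in Lemma 4. At most $|\xi|$ points were chosen before stage $\xi$, so $x_\xi$ exists, and it lies in $X_a\cap C$. Thus every $X_a$ is stationary. Adding the unchosen points of $X$ to $X_\emptyset$ completes the partition. ∎

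For Theorem 1 we show that a one-to-one function on a stationary set can always be lowered. The requirement $f(x_\xi)>\xi$ below is the index-lowering device of the game strategies in [7], [6] and [4]. As in [4], the chosen points need not be distinct, so there is no recursion.

**Lemma 5.** *Let $f$ be a one-to-one function from a stationary set $X\subseteq\mathcal P_\kappa\lambda$ into the ordinals. Then there are a stationary $Y\subseteq X$ and a one-to-one function $g$ from $Y$ into the ordinals such that $g(x)<f(x)$ for all $x\in Y$.*

*Proof of Lemma 5.* For each $\xi\in E$, choose $x_\xi\in X\cap C_\xi$ with $f(x_\xi)>\xi$, if there is such a point. Let $Y$ be the set of chosen points. For $x\in Y$, let $g(x)$ be the least $\xi$ with $x=x_\xi$. Then $g$ is one-to-one and $g(x)<f(x)$.

Given a club $C$, Lemma 4 provides $\xi\in E$ with $C_\xi\subseteq C$ and $|X\cap C_\xi|>|\xi|$. Since $f$ is one-to-one and $\xi$ is infinite, at most $|\xi|$ points satisfy $f(x)\le\xi$. So $x_\xi$ exists, and it lies in $Y\cap C$. Hence $Y$ is stationary. ∎

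*Proof of Theorem 1.* Let $X$ be stationary, let $I=NS_{\kappa\lambda}|X$, and let $G$ be $\mathbb P_I$-generic over $V$. Let $F$ be the set of one-to-one functions in $V$ that map a member of $G$ into the ordinal $(2^\lambda)^V$. This set is nonempty, because $|\mathcal P_\kappa\lambda|\le2^\lambda$ in $V$. Each $f\in F$ represents an ordinal $[f]$ of the generic ultrapower.

Fix $f\in F$ and argue in $V$. If $Z\subseteq\operatorname{dom}f$ is $I$-positive, then $Z\cap X$ is stationary. Lemma 5, applied to $f\restriction(Z\cap X)$, gives an $I$-positive $Y\subseteq Z$ that carries a one-to-one function $g$ pointwise below $f$. Such sets $Y$ are therefore dense below $\operatorname{dom}f$.

By genericity one of them belongs to $G$, and the corresponding $g$ satisfies $g\in F$ and $[g]<[f]$. So the nonempty set $\{[f]\mid f\in F\}$ has no least element. The generic ultrapower is ill-founded, and $I$ is not precipitous. ∎

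## References

Lemma numbers in [4] and [6] refer to the arXiv versions.

[1] F. Galvin, T. Jech and M. Magidor, *An ideal game*, J. Symbolic Logic 43 (1978), 284–292.

[2] M. Gitik, *Nonsplitting subset of $\mathcal P_\kappa(\kappa^+)$*, J. Symbolic Logic 50 (1985), 881–894.

[3] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[4] P. Matet and S. Shelah, *The nonstationary ideal on $P_\kappa(\lambda)$ for $\lambda$ singular*, Arch. Math. Logic 56 (2017), 911–934; arXiv:math/0612246.

[5] Y. Matsubara, *Consistency of Menas' conjecture*, J. Math. Soc. Japan 42 (1990), 259–263.

[6] Y. Matsubara and S. Shelah, *Nowhere precipitousness of the non-stationary ideal over $\mathcal P_\kappa\lambda$*, J. Math. Log. 2 (2002), 81–89; arXiv:math/0102045.

[7] Y. Matsubara and M. Shioya, *Nowhere precipitousness of some ideals*, J. Symbolic Logic 63 (1998), 1003–1006.

[8] Y. Matsubara and T. Usuba, *On skinny stationary subsets of $\mathcal P_\kappa\lambda$*, J. Symbolic Logic 78 (2013), 667–680.

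[9] T. K. Menas, *On strong compactness and supercompactness*, Ann. Math. Logic 7 (1974/75), 327–359.
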